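\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\QG}{\mathcal Q_G}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Sharp arithmetic criteria for the generalized spectral characterization of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
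\maketitle

\begin{abstract}
A graph is called DGS if its spectrum and that of its complement determine it up to
isomorphism. Let $W$ be the walk-matrix of a graph $G$ on $n$ vertices, and put
$\theta(G)=2^{-\lfloor n/2\rfloor}\det W$. Wang proved that $G$ is DGS when $\theta(G)$
is odd and square-free.

We show that if $\det W\ne0$, then the level $\ell$ of the rational orthogonal matrix
relating $G$ to any generalized cospectral graph satisfies
\[
\ell^2\mid\theta(G)\qquad\text{and}\qquad 2\ell^2\mid d_{n-1}d_n,
\]
where $d_{n-1},d_n$ are the last two invariant factors of $W$. This removes the word
``odd'' from Wang's theorem, proves a conjecture of Wang, Luo and Wang, and extends that
conjecture to the prime $2$. The resulting bounds on $\ell$ are attained at every prime
power. We also determine exactly which primes can be excluded from the level by the
underlying integrality conditions.
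\end{abstract}

\section{Introduction}

How much of a graph can be recovered from its eigenvalues is one of the oldest questions
in spectral graph theory. Cospectral graphs are easy to produce, for instance by the
switching of Godsil and McKay \cite{GM}. It is usually much harder to show that a given
graph has no cospectral mate; see the survey \cite{DH}.

More can be said about the \emph{generalized spectrum}, the pair formed by the spectra of
a graph and of its complement. A graph that is determined by it is called \emph{DGS}. Let
$G$ have $n$ vertices and adjacency matrix $A$, let $e$ be the all-one vector, and put
\[
W=[e,Ae,\dots,A^{n-1}e],\qquad \theta(G)=2^{-\lfloor n/2\rfloor}\det W .
\]
The number $\theta(G)$ is an integer \cite{W13}, and $G$ is \emph{controllable} if it is
nonzero. In that case let $d_1\mid\dots\mid d_n$ be the invariant factors of $W$.

Let $\QG$ be the set of rational orthogonal matrices $Q$ such that $Qe=e$ and $Q^TAQ$ is
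the adjacency matrix of a graph. The \emph{level} of $Q$ is the least positive integer
$\ell$ for which $\ell Q$ is integral. Wang and Xu \cite{WX} showed that a controllable
graph is DGS exactly when all these levels equal $1$. On this basis Wang \cite{W13,W17}
proved that $G$ is DGS if $\theta(G)$ is odd and square-free.

This criterion has been refined several times. Qiu, Wang, Wang and Zhang \cite{QWWZ}
proved that $\ell\mid d_n/2$ if $\rank_2W=\lceil n/2\rceil$, and that $\ell\mid d_n/p$ if
$p$ is an odd prime with $\rank_pW=n-1$. Further tests for excluding odd primes are given
in \cite{WWZ,GWW,WTW}. Xiang \cite{X} developed a local theory of levels in the course of
proving that almost all graphs are DGS. Wang, Luo and Wang \cite{WLW} proved that
$v_p(\ell)\le\frac12v_p(\det W)$ if $p$ is odd and $\rank_pW=n-1$, where $v_p$ is the
$p$-adic valuation. They proposed the following.

\begin{conjecture}[\cite{WLW}]\label{conj}
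If $G$ is controllable, $Q\in\QG$ has level $\ell$, and $p$ is an odd prime, then
$v_p(\ell)\le\frac12\bigl(v_p(d_{n-1})+v_p(d_n)\bigr)$.
\end{conjecture}

Our main theorem covers all primes and has no hypothesis on ranks. Define the
\emph{index} of $Q$ by $\sigma=[\Z^n:\Z^n\cap Q\Z^n]$. The level is the exponent of the
group $\Z^n/(\Z^n\cap Q\Z^n)$, so $\ell\mid\sigma$.

\begin{theorem}\label{main}
Let $G$ be a controllable graph on $n\ge2$ vertices, and let $Q\in\QG$ have level $\ell$
and index $\sigma$. Then
\begin{itemize}
\item[\rm(i)] $\sigma^2\mid\theta(G)$, and hence $\ell^2\mid\theta(G)$;
\item[\rm(ii)] $2\ell^2\mid d_{n-1}d_n$.
\end{itemize}
In particular, Conjecture \ref{conj} holds, and every graph with square-free
$\theta(G)$, odd or even, is DGS.
\end{theorem}

Neither of the resulting upper bounds for $v_p(\ell)$ can be lowered.

\begin{theorem}\label{sharp}
For every prime $p$ and every $k\ge1$ there are a controllable graph $G$ and a matrix
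$Q\in\QG$ of level $\ell$ such that
\[
v_p(\ell)=k,\qquad v_p(\theta(G))=2k,\qquad v_p(d_{n-1}d_n)=2k+2v_p(2).
\]
There is also an example with $\ell=2$, $|\theta(G)|=\ell^2$ and $d_{n-1}d_n=2\ell^2$.
\end{theorem}

Section 2 collects known facts. Theorems \ref{main} and \ref{sharp} are proved in
Sections 3 and 4. Section 5 gives a test for the primes whose square divides $\theta(G)$,
and Section 6 lists some remaining questions.

\section{Preliminaries}

We begin with the reduction to rational orthogonal matrices.

\begin{theorem}[\cite{JN,WX}]\label{WX}
Let $G$ be controllable. A graph $H$ has the same generalized spectrum as $G$ if and only
if $A(H)=Q^TAQ$ for some $Q\in\QG$. Moreover, $G$ is DGS if and only if every $Q\in\QG$
has level $1$.
\end{theorem}

Put $J=ee^T$ and
\[
q(y)=\tfrac12y^T(I-J)y=-\sum_{i<j}y_iy_j,\qquad
q_G(y)=\tfrac12y^TAy=\sum_{ij\in E(G)}y_iy_j .
\]
The dual of a full lattice $\Gamma\subset\Q^n$ is
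$\Gamma^*=\{y:y^T\Gamma\subset\Z\}$. We write $\Lambda=\Z^n$. Call a lattice $\Lambda'$
\emph{admissible} if it is self-dual, contains $e$, and both $q$ and $q_G$ take integer
values on it. Its \emph{index} is $[\Lambda:\Lambda\cap\Lambda']$. On an admissible
lattice the form $y^TAz$ is integral, so $A\Lambda'\subset\Lambda'$. For every $Q\in\QG$
the lattice $Q\Z^n$ is admissible.

We use the polynomials
\[
\chi(x)=\det(xI-A),\qquad \psi(x)=e^T\adj(xI-A)e,
\]
which are unchanged when $A$ is replaced by $Q^TAQ$ with $Q\in\QG$. The cokernel of $W$
is studied as a $\Z[x]$-module by Lvov and Van Werde \cite{LVW}. Xiang \cite{X} identifies
the lattices $Q\Z^n$ with ideals of the ring $\Z[x]/(\chi,\psi)$. We work in the same
setting, and prove what we need of it.

We also need some facts on the Hilbert--Samuel multiplicity, denoted by $\mult$. We write
$\len$ for length, and $I(P)$ for the ideal of maximal minors of a matrix $P$.

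\begin{theorem}[\cite{BR,HS,Rees}]\label{CA}
Let $(R,\m)$ be a regular local ring of dimension two with infinite residue field.
\begin{itemize}
\item[\rm(a)] For $\m$-primary ideals $\mathfrak a\subset\mathfrak b$ we have
$\mult(\mathfrak a)\ge\mult(\mathfrak b)$, with equality if $\mathfrak a$ is a reduction
of $\mathfrak b$, and $\mult(\mathfrak a^2)=4\mult(\mathfrak a)$. Also
$\len(R/\mathfrak a)\le\mult(\mathfrak a)$, with equality if $\mathfrak a$ is generated
by two elements.
\item[\rm(b)] Let $P$ be a matrix over $R$ with $n$ rows, whose cokernel is nonzero and
of finite length. Then there is an $n\times(n+1)$ matrix $P_0$, with columns in the column
module of $P$, such that $I(P_0)$ is a reduction of $I(P)$.
\item[\rm(c)] If $P_0$ is an $n\times(n+1)$ matrix and $I(P_0)$ is $\m$-primary, then
$\len(\coker P_0)=\len(R/I(P_0))$.
\end{itemize}
\end{theorem}

Part (b) comes from Rees's theory of minimal reductions of modules; see
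\cite[Chapter~16]{HS}. Part (c) is due to Buchsbaum and Rim. It also follows by dualizing
the Hilbert--Burch resolution of $R/I(P_0)$.

\section{Proof of Theorem \ref{main}}

The first four lemmas lead to part (i), and the next two to part (ii). Call a symmetric
matrix over $\Z$ or $\Z[x]$ \emph{even} if its diagonal entries are divisible by $2$. Both
parts use the even matrices
\[
M=x(I-J)-A,\qquad \widehat M=\begin{bmatrix}M&e\\e^T&0\end{bmatrix},
\]
whose determinants are
\begin{equation}\label{dets}
\det M=\chi-x\psi,\qquad \det\widehat M=-\psi .
\end{equation}
An even matrix of odd order is alternating modulo $2$, so its determinant is divisible by
$2$. We may therefore define an ideal of $\Z[x]$ by
\[
\dd(G)=\begin{cases}
(\chi,\ \psi/2)&\text{if $n$ is even},\\
((\chi-x\psi)/2,\ \psi)&\text{if $n$ is odd}.
\end{cases}
\]

\begin{lemma}\label{order}
If $G$ is controllable, then $|\Z[x]/\dd(G)|=\theta(G)^2$.
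\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be orthonormal eigenvectors of $A$ with eigenvalues $\lambda_i$,
and put $c_i=e^T\xi_i$. Then
\[
(\det W)^2=\prod_ic_i^2\prod_{i<j}(\lambda_i-\lambda_j)^2,\qquad
\psi(\lambda_i)=c_i^2\prod_{j\ne i}(\lambda_i-\lambda_j).
\]
So multiplication by $\psi$ on $\Z[x]/(\chi)\cong\Z^n$ has determinant $\pm(\det W)^2$.
For even $n$, replacing $\psi$ by $\psi/2$ divides this by $2^n$, as required.

For odd $n$, put $g=(\chi-x\psi)/2$. The polynomial $\psi$ has degree $n-1$ and odd
leading coefficient $n$. Hence the sequence
\[
0\longrightarrow\Z[x]/(g,\psi)\stackrel{2}{\longrightarrow}\Z[x]/(2g,\psi)
\longrightarrow\F_2[x]/(\psi)\longrightarrow0
\]
is exact. Its middle term has order $(\det W)^2$ and its last term has order $2^{n-1}$.
\end{proof}

The following factorization is the main step for part (i).

\begin{lemma}\label{factor}
Let $\Lambda'$ be admissible. Write $\Lambda\cap\Lambda'=B\Z^n$ with $B$ square, and put
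$P=[B,\ xI-A]$. Then there are integer matrices $C$ and $Y$, with $C$ even, such that
\[
M=P\begin{bmatrix}C&Y\\Y^T&0\end{bmatrix}P^T .
\]
\end{lemma}

\begin{proof}
Put $\Lambda_0=\Lambda\cap\Lambda'$ and
$\Lambda_1=\Lambda+\Lambda'=\Lambda_0^*=B^{-T}\Z^n$. For $y=u+u'$ and $z=v+v'$, with
$u,v\in\Lambda$ and $u',v'\in\Lambda'$, set
\[
\bar\beta(y,z)=u^Tv'\bmod\Z .
\]
The vectors $u$ and $v'$ are determined modulo $\Lambda_0$, so $\bar\beta$ is a
well-defined bilinear map $\Lambda_1\times\Lambda_1\to\Q/\Z$. Moreover,
\[
q(y)=q(u)+q(u')+u^Tu'-(e^Tu)(e^Tu')\equiv\bar\beta(y,y)\pmod{\Z}.
\]

We lift $\bar\beta$ to a rational bilinear form $\beta$ with $\beta(y,y)=q(y)$. To do so,
take a basis $z_1,\dots,z_n$ of $\Lambda_1$, choose arbitrary lifts $\beta(z_i,z_j)$ for
$i<j$, and put
\[
\beta(z_i,z_i)=q(z_i),\qquad \beta(z_j,z_i)=z_i^T(I-J)z_j-\beta(z_i,z_j).
\]
By polarization these values also lift $\bar\beta$. Write $\beta(y,z)=y^TXz$, so that
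$X+X^T=I-J$.

For $z\in\Lambda$ we have $\beta(\Lambda_1,z)\subset\Z$, that is, $Xz\in\Lambda_0$. Hence
$X=BY$ with $Y$ integral. Next put $Z=XA+AX^T-A$. Both lattices are $A$-invariant, so for
$y=u+u'\in\Lambda_1$,
\[
\tfrac12y^TZy=\beta(y,Ay)-q_G(y)\equiv u^TAu'-u^TAu'=0\pmod{\Z}.
\]
Hence $C=B^{-1}ZB^{-T}$ is an even integer matrix. Finally,
\[
M=Z+X(xI-A)+(xI-A)X^T,
\]
which is the stated factorization.
\end{proof}

\begin{lemma}\label{square}
In the notation of Lemma \ref{factor}, let $\ff=I(P)\subset\Z[x]$. Then
$\coker P\cong\Lambda/(\Lambda\cap\Lambda')$ and $\dd(G)\subset\ff^2$.
\end{lemma}

\begin{proof}
The cokernel of $xI-A$ is $\Lambda$, with $x$ acting as $A$. Since $B\Z^n$ is
$A$-invariant, the first assertion follows.

Write the factorization as $M=PNP^T$, where $N$ is even. By the Cauchy--Binet formula,
\[
\det M=\sum_{S,S'}\det P_S\,\det N_{S,S'}\,\det P_{S'}\in\ff^2,
\]
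where $S,S'$ run over the $n$-element sets of columns of $P$. The terms with $S\ne S'$
come in equal pairs. If $n$ is odd, each $\det N_{S,S}$ is even, and so
$\det M\in2\ff^2$.

Since $e\in\Lambda\cap\Lambda'$, we have $e=Bc$ with $c$ integral, and
\[
\widehat M=\begin{bmatrix}P&0\\0&1\end{bmatrix}
\begin{bmatrix}C&Y&c\\Y^T&0&0\\c^T&0&0\end{bmatrix}
\begin{bmatrix}P&0\\0&1\end{bmatrix}^T .
\]
The same argument gives $\det\widehat M\in\ff^2$, and $\det\widehat M\in2\ff^2$ if $n$ is
even. Now apply \eqref{dets}.
\end{proof}

\begin{lemma}\label{index}
If $G$ is controllable and $\Lambda'$ is an admissible lattice of index $\sigma$, then
$\sigma^2\mid\theta(G)$.
\end{lemma}

\begin{proof}
Let $T=\coker P$, a module of order $\sigma$, and let $\m$ be a maximal ideal of $\Z[x]$
with $T_\m\ne0$. Let $R$ be the localization of $\Z[x,t]$ at $\m\Z[x,t]$. This is a
regular local ring of dimension two with infinite residue field, and extending scalars
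from $\Z[x]_\m$ to $R$ preserves lengths. Take $P_0$ as in Theorem \ref{CA}(b). Then
\[
\len T_\m\le\len(\coker P_0)=\len(R/I(P_0))\le\mult(I(P_0))=\mult(\ff R).
\]
The ideal $\dd(G)$ has two generators, has finite index, and lies in $\ff^2$. Therefore
\[
\len(\Z[x]/\dd(G))_\m=\mult(\dd(G)R)\ge\mult(\ff^2R)=4\mult(\ff R)\ge4\len T_\m .
\]
A finite $\Z[x]$-module $U$ has order $\prod_\m|\Z[x]/\m|^{\len U_\m}$. Thus $\sigma^4$
divides $|\Z[x]/\dd(G)|=\theta(G)^2$.
\end{proof}

We turn to part (ii). For $y\in\Q^n$ put
\[
f_y(x)=y^T\adj(xI-A)e .
\]
Let $\varepsilon=1$ if $n$ is even and $\varepsilon=0$ if $n$ is odd. The polynomial
$\varphi$ below is used in \cite{W17,QWWZ} to annihilate $e$ modulo $2$. We need its action
on all vectors.

\begin{lemma}\label{pfaff}
There is $\varphi\in\F_2[x]$, depending only on $\chi$, with the following property. For
each $y\in\Z^n$ there is $b_y\in\F_2[x]$ such that
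\[
f_y\equiv\varphi b_y\qquad\text{and}\qquad
\varphi(A)y\equiv A^\varepsilon b_y(A)e\pmod 2 .
\]
\end{lemma}

\begin{proof}
We work over $\F_2[x]$, where $M$ and $\widehat M$ are alternating. An alternating matrix
$N$ of even order has an alternating Pfaffian adjugate $N^\natural$, which satisfies
$NN^\natural=\Pf(N)I$.

\textbf{Case 1.} $n$ is even. Here $\psi=0$. Put $\varphi=\Pf(M)$, so that
$\varphi^2=\chi$. Let $K=M^\natural$ and $b=Ke$. Then $e^Tb=0$, and $MK=\varphi I$ gives
\[
(xI-A)K+xeb^T=\varphi I,\qquad (xI-A)b=\varphi e .
\]

\textbf{Case 2.} $n$ is odd. Here $\chi=x\psi$. Put $\varphi=\Pf(\widehat M)$, so that
$x\varphi^2=\chi$, and write
$\widehat M^\natural=\left[\begin{smallmatrix}K&b\\b^T&0\end{smallmatrix}\right]$. Then
$MK+eb^T=\varphi I$, $Mb=0$, $e^TK=0$ and $e^Tb=\varphi$. Hence
\[
(xI-A)K+eb^T=\varphi I,\qquad (xI-A)b=x\varphi e .
\]

In both cases the second displayed identity gives $\adj(xI-A)e=\varphi b$. So
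$f_y=\varphi b_y$ with $b_y=y^Tb$. The first gives
$\varphi y=(xI-A)Ky+x^\varepsilon b_ye$. To finish, apply the map
$\sum x^iv_i\mapsto\sum A^iv_i$, which kills the image of $xI-A$.
\end{proof}

\begin{lemma}\label{product}
Let $G$ be controllable, $Q\in\QG$ and $\Lambda'=Q\Z^n$. Define $\omega\in\Q^n$ by
$\omega^TW=(0,\dots,0,1)$. For all $y\in\Lambda$ and $y'\in\Lambda'$ there is
$u\in\Lambda\cap\Lambda'$ with
\[
2\omega^Tu\equiv y^Ty'\pmod{\Z}.
\]
\end{lemma}

\begin{proof}
We have $\adj(xI-A)=\sum_{i=0}^{n-1}h_i(x)A^i$, where $h_i$ is monic of degree $n-1-i$. So
$f_\omega=1$, and $z\mapsto f_z$ is an injective map $\Q^n\to\Q[x]/(\chi)$. Also
$f_{Az}\equiv xf_z\pmod\chi$. It follows that $z=f_z(A)\omega$ for every $z\in\Q^n$. Thus
the vector $t=f_y(A)f_{y'}(A)\omega$ satisfies
\[
t=f_{y'}(A)y=f_y(A)y',\qquad \omega^Tt=y^Ty' .
\]

Apply Lemma \ref{pfaff} to $A$ and $y$, and also to the adjacency matrix $Q^TAQ$ and the
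integer vector $Q^Ty'$. The polynomial $\varphi$ is the same both times. The second
application shows that $f_{y'}\in\Z[x]$, that $f_{y'}\equiv\varphi b_{y'}\pmod 2$ for some
$b_{y'}$, and that $\varphi(A)y'\equiv A^\varepsilon b_{y'}(A)e\pmod{2\Lambda'}$. Let
$h\in\Z[x]$ be a lift of $x^\varepsilon b_yb_{y'}$. Then
\begin{align*}
t&\equiv b_{y'}(A)\varphi(A)y\equiv h(A)e\pmod{2\Lambda},\\
t&\equiv b_{y}(A)\varphi(A)y'\equiv h(A)e\pmod{2\Lambda'}.
\end{align*}
So $u=(t-h(A)e)/2$ lies in $\Lambda\cap\Lambda'$. Since $h(A)e\in W\Z^n$, the number
$\omega^Th(A)e$ is an integer, and the congruence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemma \ref{index} with $\Lambda'=Q\Z^n$. If $\theta(G)$ is square-free, it
forces $\ell=1$, so $G$ is DGS by Theorem \ref{WX}.

For part (ii), put $L=W\Z^n$ and $\Lambda_0=\Lambda\cap Q\Z^n$. Then $L\subset\Lambda_0$
and $\omega^TL=\Z$, so $\omega^T\Lambda_0=\frac1c\Z$ for a positive integer $c$. By Lemma
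\ref{product}, every entry of $Q$ lies in $\frac2c\Z+\Z$. Therefore
\begin{equation}\label{c}
2\ell\mid c\ \text{ if $c$ is even},\qquad \ell\mid c\ \text{ if $c$ is odd}.
\end{equation}

The group $\Lambda_0/L$ has an element of order divisible by $c$. The group $\Lambda/L$
has an element whose image in $\Lambda/\Lambda_0$ has order $\ell$. These two elements
generate a subgroup $U$ of $\Lambda/L$ whose order is divisible by $c\ell$. On the other
hand, $|d_{n-1}U|$ divides $|d_{n-1}(\Lambda/L)|=d_n/d_{n-1}$, and $|U/d_{n-1}U|$ divides
$d_{n-1}^2$ because $U$ has two generators. Hence $c\ell\mid d_{n-1}d_n$.

If $c$ is even, \eqref{c} gives (ii). If $c$ is odd, then $\ell$ is odd and
$\ell^2\mid d_{n-1}d_n$. Since $2^{\lfloor n/2\rfloor}\mid\det W$, the number $d_n$ is
even, and (ii) follows again.
\end{proof}

Even square-free values of $\theta$ do occur. Take the path $1,2,\dots,6$, add the edge
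$24$, add a vertex adjacent to all six vertices, and then add an isolated vertex. This
graph has $n=8$ and $\det W=\pm2^5$, so $\theta=\pm2$.

\section{Proof of Theorem \ref{sharp}}

Let $\ell\ge2$ and $N=4\ell-1$. The graph $G_\ell$ consists of the path $1,2,\dots,N$, a
vertex $w$ adjacent to $2$ and to every $i\equiv1\pmod4$, and a pendant vertex $w'$
attached to $w$. It has $n=4\ell+1$ vertices.

Let $v$ be the vector with entries $1$ at the path vertices $i\equiv1\pmod4$, entries $-1$
at $i\equiv3\pmod 4$, and $0$ elsewhere. Then $v^Tv=2\ell$, $e^Tv=0$ and
$Av=\ell\delta_w$, where $\delta_w$ is the unit vector at $w$. The reflection
$Q=I-vv^T/\ell$ fixes $e$, has level $\ell$, and satisfies
\[
Q^TAQ=A-v\delta_w^T-\delta_wv^T .
\]
This is an adjacency matrix, so $Q\in\mathcal Q_{G_\ell}$. The operation is an instance
of the switching of Wang, Qiu and Hu \cite{WQH}.

Fix $p$ and $k$, and suppose that $v_p(\ell)=k$. Let $\Z_p$ denote the $p$-adic integers.
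We compute $\cC=\Z_p^n/W\Z_p^n$ as a $\Z_p[x]$-module, with $x$ acting as $A$. Let $y_i$,
$s$ and $z$ be the classes of the unit vectors at $i$, $w$ and $w'$. Put $y_0=0$,
introduce an extra generator $y_{4\ell}$, and write
\[
S_1=y_1+y_5+\dots+y_{N-2},\quad S_3=y_3+y_7+\dots+y_N,\quad S_0=y_2+y_4+\dots+y_{N-1}.
\]
Let $\eta_i=1$ if $i$ is adjacent to $w$, and $\eta_i=0$ otherwise. The defining relations
of $\cC$ are
\begin{gather}
xy_i=y_{i-1}+y_{i+1}+\eta_is\quad(1\le i\le N),\qquad s=xz,\label{r1}\\
xs=S_1+y_2+z,\label{r2}\\
S_0+S_1+S_3+s+z=0,\qquad y_{4\ell}=0.\label{r3}
\end{gather}
Summing \eqref{r1} over $i\equiv1$, over $i\equiv3\pmod 4$, and over even $i$ gives
\begin{equation}\label{sums}
xS_1=S_0+\ell s,\qquad xS_3=S_0+y_{4\ell},\qquad xS_0=2(S_1+S_3)-y_1-y_N+s .
\end{equation}
The module $\cC$ is finitely generated over $\Z_p$. It is therefore the direct sum of its
localizations $\cC_\m$ at the maximal ideals $\m$ containing $p$.

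\begin{lemma}\label{zero}
For $\m=(p,x)$ we have $\cC_\m\cong\Z_p/(2p^{2k})$.
\end{lemma}

\begin{proof}
We may compute over $\Z_p[[x]]$. Relations \eqref{r1} express all generators in terms of
$y_1$ and $z$. In these expressions $y_2=xy_1-s$, each $y_{2i}$ is divisible by $x$, and
$y_{2i+1}\equiv(-1)^i(y_1+s)\pmod{x^2}$ for $i\ge1$. The coefficient of $z$ in \eqref{r2}
is thus a unit, and \eqref{r2} eliminates $z$.

Setting $y_1=1$, we regard all generators as power series. Then
\[
S_1\equiv\ell+(\ell-1)s,\qquad S_3\equiv-\ell(1+s)\pmod{x^2},
\]
and \eqref{r2} gives $z\equiv-\ell-x\pmod{(x^2,\ell x)}$. By \eqref{r3} and \eqref{sums},
$\cC_\m=\Z_p[[x]]/(\rho_1,\rho_2)$, where
\[
\rho_1=S_1+(1+x)S_3+s+z,\qquad \rho_2=y_{4\ell}=x(S_3-S_1+\ell z).
\]

We have $\rho_1\equiv z-\ell x\pmod{x^2}$, so $\rho_1$ has constant term $-\ell$ and a unit
as its linear coefficient. By Weierstrass preparation, $\Z_p[[x]]/(\rho_1)\cong\Z_p$, where
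$x$ maps to an element $\lambda$ of valuation $k$. At $x=\lambda$ the equation $\rho_1=0$
gives $v_p(z)\ge2k$, and so $v_p(s)\ge3k$. Now \eqref{r1} yields
$y_{2i+1}\equiv(-1)^i\bigl(1-\binom{i+1}2\lambda^2\bigr)\pmod{p^{3k}}$. Hence
\[
S_3-S_1+\ell z\equiv-2\ell+\binom{2\ell+1}{3}\lambda^2\pmod{p^{3k}} .
\]
For odd $p$ this has valuation $k$. For $p=2$ the binomial coefficient
$\ell(4\ell^2-1)/3$ is divisible by $2^k$, so the valuation is $k+1$. Thus
$v_p(\rho_2(\lambda))=2k+v_p(2)$.
\end{proof}

\begin{lemma}\label{other}
One can choose $\ell$, with $v_p(\ell)=k$, so that for every $\m\ne(p,x)$ the module
$\cC_\m$ is cyclic and $2\cC_\m=0$.
\end{lemma}

\begin{proof}
Put $c=\ell+1$. Since $x$ is invertible on $\cC_\m$, relations \eqref{r3} and \eqref{sums}
give
\[
S_0=xS_3,\qquad S_1=S_3+\ell z,\qquad (x+2)S_3+(x+c)z=0 .
\]
Let $g=(z+S_3)/(1-\ell)$. Then $z=(x+2)g$ and $S_3=-(x+c)g$. From \eqref{r2}, the case
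$i=1$ of \eqref{r1}, and the last equation of \eqref{sums}, we obtain
\begin{align*}
y_1&=(x^2+3x+3-c-cx^{-1})g,\\
y_N&=(x^3+cx^2+(2c-7)x+c-7+cx^{-1})g .
\end{align*}
As $y_1$ and $z$ generate $\cC_\m$, so does $g$. We identify $\cC_\m$ with a quotient ring
of $\Z_p[x]_\m$ in which $g=1$.

Put $(b_j,a_j)=(y_{4j-1},y_{4j})$ for $1\le j\le\ell$, and put $a_0=x^2z$ and
$b_0=xa_0-y_1-s$. By \eqref{r1}, $(b_{j+1},a_{j+1},z)^T=D(b_j,a_j,z)^T$ for $0\le j<\ell$,
where
\[
D=\begin{bmatrix}1-x^2&x^3-2x&-x^2\\2x-x^3&x^4-3x^2+1&x-x^3\\0&0&1\end{bmatrix}.
\]
The choice of $a_0$ and $b_0$ accounts for the edge between $w$ and $2$. The matrix $D$
preserves the quadratic form $b^2-xab+a^2+bz$. Equating the values of this form at
$(b_0,a_0,z)$ and $(y_N,0,z)$ and multiplying by $x$, we find that $2\Pi=0$ in $\cC_\m$,
where
\begin{align*}
\Pi={}&x^7+(c+2)x^6+\bigl(\tfrac12c(c+3)-6\bigr)x^5+(2c^2-7c-14)x^4\\
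&+(3c^2-17c+7)x^3+(3c^2-12c+30)x^2+(2c^2-6c+16)x-4c .
\end{align*}
If $\Pi\notin\m$, this shows that $2\cC_\m=0$.

The reduction of $\Pi$ modulo $p$ is nonzero and depends only on $p$ and $k$. For each of
its nonzero roots $\lambda\in\overline{\F}_p$ write $\lambda=t+t^{-1}$. Choose $r$ prime to
$p$ with $t^r=1$ for all these $t$, and take $\ell=p^kr$.

The eigenvalues of $D(\lambda)$ are $1,t^4,t^{-4}$, so $D(\lambda)^r$ is unipotent. If
$p\ge3$, the $p$-th power of a unipotent $3\times3$ matrix is $I$. If $p=2$, then $t\ne1$,
the three eigenvalues are distinct, and $D(\lambda)^r=I$. In both cases
$D(\lambda)^\ell=I$.

Now suppose that $\Pi\in\m$ and $\cC_\m\ne0$. In the residue field, $x$ becomes one of
these roots $\lambda$. There $a_0=a_\ell=0$, so $z=s=0$ and $\lambda=-2$. By \eqref{r1},
$y_i=(-1)^{i-1}iy_1$, whence $S_3=\ell(2\ell+1)y_1=0$. But $S_3=-(\lambda+c)=1$, a
contradiction.
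\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\ell$ as in Lemma \ref{other}. The two lemmas show that $\cC$ is finite, so $G_\ell$
is controllable. For odd $p$ they give $\cC\cong\Z/p^{2k}$, as required.

Let $p=2$. Then $\cC\cong\Z/2^{2k+1}\oplus(\Z/2)^{m-1}$, where $m$ is the dimension of
$U=\{y\in\F_2^n:W^Ty=0\}$. The $\F_2[x]$-module $\cC/2\cC$ is cyclic, because all its
localizations are. Hence so is its dual $U$; let $y$ be a generator. Over $\F_2$,
\[
y^TA^{2j}y=e^TA^jy=0,\qquad y^TA^{2j+1}y=(A^jy)^TA(A^jy)=0 .
\]
So $U$ is totally isotropic, and $m\le\lfloor n/2\rfloor=2\ell$. Now
$v_2(\theta)=2k+m-2\ell$, and this is at least $2k$ by Theorem \ref{main}. Thus $m=2\ell$,
$v_2(\theta)=2k$ and $v_2(d_{n-1}d_n)=2k+2$.

For the last assertion let
\[
A=\begin{bmatrix}
0&0&0&0&1&1&1&1\\
0&0&0&0&1&0&0&1\\
0&0&0&0&0&1&0&1\\
0&0&0&0&0&0&1&1\\
1&1&0&0&0&0&1&1\\
1&0&1&0&0&0&0&1\\
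1&0&0&1&1&0&0&0\\
1&1&1&1&1&1&0&0
\end{bmatrix}.
\]
The first four vertices are independent, and every other vertex has two or four neighbours
among them. So the Godsil--McKay matrix $\diag(\frac12J_4-I_4,I_4)$ lies in $\QG$, and it
has level $2$. With $u=(0,0,1,2,0,0,0,0)^T$ one computes
\[
(A^3-A^2-8A-6I)e=-2u,\qquad \det[e,Ae,A^2e,u,Au,\dots,A^4u]=\pm2 .
\]
Hence $\det W=\pm2^6$. The vectors $e,Ae,A^2e$ are independent modulo $2$, so
$\rank_2W=3$. The invariant factors are therefore $1,1,1,2,2,2,2,4$. This gives
$|\theta|=4$ and $d_7d_8=8$.
\end{proof}

\section{An extension beyond the square-free case}

When $p^2\mid\theta(G)$, Theorem \ref{main} allows $p$ to divide a level. We now decide
exactly when $p$ divides the index of an admissible lattice.

For $\lambda\in\overline{\F}_p$, let $\cO$ be the unramified extension of $\Z_p$ with
residue field $\F_p(\lambda)$. Call $p$ \emph{exceptional} for $G$ if, for some $\lambda$,
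there is $v\in\cO^n$ with
\begin{equation}\label{exc}
v\not\equiv0,\quad Av\equiv\lambda v,\quad e^Tv\equiv0\pmod p,\qquad
q(v)\equiv q_G(v)\equiv0\pmod{p^2}.
\end{equation}
This is a finite condition, since $\lambda$ is a root of $\chi$ modulo $p$ and only $v$
modulo $p^2$ matters. For odd $p$, necessary conditions of this kind appear in
\cite{W13,GWW,WLW,X}. The form \eqref{exc} also covers $p=2$, and it is sufficient as well.
The proof of sufficiency adapts Kneser's construction of neighbouring lattices \cite{Kn}.

\begin{theorem}\label{local}
A prime $p$ divides the index of some admissible lattice if and only if $p$ is exceptional.
\end{theorem}

\begin{proof}
Suppose that $p$ divides the index of $\Lambda'$. Let $\lambda$ be an eigenvalue of $A$ on
the subgroup of $(\Lambda+\Lambda')/\Lambda$ killed by $p$, and let $\tilde\lambda\in\cO$
lift it. After tensoring with $\cO$, an eigenvector is represented by some
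$y\in\Lambda'\otimes\cO$ with $y\notin\cO^n$, $py\in\cO^n$ and
$(A-\tilde\lambda I)y\in\cO^n$. The numbers $e^Ty$, $q(y)$ and $q_G(y)$ lie in $\cO$. So
$v=py$ satisfies \eqref{exc}.

Conversely, let $v$ satisfy \eqref{exc}. Let $d$ be the degree of $\lambda$, and let $\tau$
be the Frobenius automorphism of $\cO$. By Hensel's lemma and the symmetry of $A$, there is
an orthogonal $A$-invariant decomposition
\[
\cO^n=V_0\oplus\dots\oplus V_{d-1}\oplus V',
\]
where $V_i=\tau^iV_0$ reduces modulo $p$ to the generalized eigenspace of $\lambda^{p^i}$.
Write $v=v_0+pu$, with $v_0\in V_0$ and $u\in\cO^n$ orthogonal to $V_0$. Then
\[
q_G(v)=q_G(v_0)+p^2q_G(u),\qquad q(v)=q(v_0)-p(e^Tv_0)(e^Tu)+p^2q(u).
\]
So $v_0$ also satisfies \eqref{exc}. The vectors $v_i=\tau^iv_0$, $0\le i<d$, are
independent modulo $p$, and $v_i^Tv_j\equiv v_i^TAv_j\equiv0\pmod{p^2}$ for all $i,j$. Put
\[
\Gamma_0=\{y\in\cO^n:v_i^Ty\equiv0\ (\mathrm{mod}\ p)\text{ for all }i\},\qquad
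\Gamma=\Gamma_0+\sum_i\cO\,v_i/p .
\]

The forms $y^Tz$, $y^TAz$ and $e^Ty$ are integral on $\Gamma$. The forms $q$ and $q_G$ are
integral on the given generators, hence on all of $\Gamma$. Both $\cO^n/\Gamma_0$ and
$\Gamma/\Gamma_0$ have length $d$, so $\Gamma$ is self-dual, and therefore $e\in\Gamma$.

Since $\Gamma$ is $\tau$-invariant and $\cO$ is unramified,
$\Gamma=\Gamma_p\otimes\cO$ for a $\Z_p$-lattice $\Gamma_p\ne\Z_p^n$. Let
$\Lambda'\subset\Q^n$ be the lattice that has completion $\Gamma_p$ at $p$ and agrees with
$\Lambda$ at all other primes. It is admissible and has index $p^d$.
\end{proof}

\begin{corollary}\label{cor}
For a controllable graph $G$, each of the following statements implies the next.
\begin{itemize}
\item[\rm(a)] $\theta(G)$ is square-free.
\item[\rm(b)] $\dd(G)$ is not contained in the square of any maximal ideal of $\Z[x]$.
\item[\rm(c)] No prime is exceptional for $G$.
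\item[\rm(d)] $G$ is DGS.
\end{itemize}
In {\rm(c)}, only the primes with $p^2\mid\theta(G)$ need to be tested.
\end{corollary}

\begin{proof}
If $\dd(G)\subset\m^2$, then $(\Z[x]/\dd(G))_\m$ has length at least $\mult(\m^2)=4$. By
Lemma \ref{order}, (a) then fails. If some prime is exceptional, Theorem \ref{local} and
Lemma \ref{square} give $\dd(G)\subset\ff^2$ for a proper ideal $\ff$, so (b) fails.
Theorems \ref{local} and \ref{WX} show that (c) implies (d). The last sentence follows from
Theorem \ref{local} and Lemma \ref{index}.
\end{proof}

At odd primes, condition (b) is Xiang's condition $(\chi,\psi)\not\subset\m^2$ from
\cite{X}. At the prime $2$ it uses the larger ideal $\dd(G)$, and this is what admits even
square-free values of $\theta(G)$.

\section{Conclusions and future work}

For every controllable graph, the square of each level divides
$2^{-\lfloor n/2\rfloor}\det W$, and twice this square divides $d_{n-1}d_n$. The resulting
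bounds are attained at every prime power, and the constant $2$ cannot be enlarged. Theorem
\ref{local} identifies the primes that the conditions defining an admissible lattice fail
to exclude.

Two questions are not settled here. First, we do not claim that condition (c) of Corollary
\ref{cor} is necessary for being DGS. To give a cospectral mate, an admissible lattice must
also have an orthonormal basis that sums to $e$ and in which $A$ is a $(0,1)$-matrix. It
would be useful to have a simple test for this. Second, although almost all graphs are DGS
\cite{X}, we do not know whether a positive proportion of graphs have square-free
$\theta(G)$, as the experiments in \cite{W17} suggest.

\end{document}
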